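\documentclass{article}
\usepackage{latexsym}

\begin{document}

\title{An explicit coloring in the Ramsey theory for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N(d,k)$ be the least $n$ for which every $k$-coloring of the complete binary tree with $n$ levels contains a monochromatic replica of the complete binary tree with $d$ levels, that is, a copy that respects levels and branchings. Pach, Solymosi, and Tardos showed that $N(d,k)=\Theta(dk\log k)$. The hard half of their theorem is the lower bound, which they obtained from a randomized coloring algorithm and a martingale estimate.

We replace that argument by a single explicit step, called {\em pair and swap}, which turns a suitable coloring of $n$ levels with $k$ colors into one of $2n+k$ levels with $2k$ colors. No probability is needed, and the constant improves: $N(d,k)>\frac12(d-1)k\log k$. We also include a condensed form of their counting proof of the upper bound and of its density version, so that the whole theorem is proved from scratch.
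\end{abstract}

\section{Introduction}

Long arithmetic progressions can be found in some color class of every finite coloring of the integers, by van der Waerden's theorem \cite{vdW27}, and in every set of positive density, by Szemer\'edi's theorem \cite{Sze75}. Furstenberg and Weiss \cite{FuW03} used ergodic theory to carry both statements over to trees. We first fix the terminology.

\smallskip

The vertices of the binary tree $T_n$ are the $0$--$1$ strings of length less than $n$. A string $x$ lies on {\em level} $|x|$, so there are $n$ levels. Its {\em children} are $x0$ and $x1$, and its {\em descendants} are the vertices that begin with $x$, including $x$ itself. A {\em replica} of $T_d$ in $T_n$ is the image of a map $f:V(T_d)\to V(T_n)$ such that
\begin{enumerate}
\item $|f(x)|=|f(y)|$ whenever $|x|=|y|$;
\item for each non-leaf $x$, the vertices $f(x0)$ and $f(x1)$ descend from different children of $f(x)$.
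\end{enumerate}
A replica of $T_d$ occupies exactly $d$ levels of $T_n$. The set of these levels is its {\em signature}. The {\em weight} of a set $H\subseteq V(T_n)$ is
$$w(H)=\sum_{x\in H}2^{-|x|}.$$
Each level has weight $1$, so the whole tree has weight $n$. Logarithms are to base $2$.

\medskip
\noindent{\bf Theorem A.} \cite{FuW03} {\em Fix $d$ and $\delta>0$. If $n$ is large enough, then each $H\subseteq V(T_n)$ with $w(H)\ge\delta n$ contains a replica of $T_d$ whose signature is an arithmetic progression.}
\medskip

Pach, Solymosi, and Tardos \cite{PST12} studied what happens when the signature is unrestricted. They proved the next two theorems, and derived Theorem A from the first one and Szemer\'edi's theorem. We state Theorem 2(ii) in a stronger form than theirs.

\medskip
\noindent{\bf Theorem 1.} {\em For positive integers $d$ and $n$, every set $H\subseteq V(T_n)$ that contains no replica of $T_d$ satisfies
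$$2^{w(H)}\le\sum_{i=0}^{d-1}{n\choose i}.$$}

\noindent{\bf Theorem 2.} {\em The following hold for all integers $k,d,n\ge2$.

(i) If $n>5dk\log k$, then every $k$-coloring of $V(T_n)$ has a monochromatic replica of $T_d$.

(ii) If $n\le\frac12(d-1)k\log k$, then some explicit $k$-coloring of $V(T_n)$ has no monochromatic replica of $T_d$.}
\medskip

Since $d-1\ge d/2$, part (ii) covers all $n\le dk\log k/4$, and in particular the range $n\le dk\log k/6$ stated in \cite{PST12}.

\smallskip

Most of the work in \cite{PST12} goes into part (ii). There, every vertex bans its own color, on each later level, from one of its two subtrees chosen at random, and the colors are assigned greedily. The process along a branch is identified with a second random process, which is analyzed by a martingale and Azuma's inequality. A union bound over all branches finishes the argument. We know of no other proof in the literature.

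The purpose of this note is to show that all of this can be replaced by the short construction in Section 3. We keep the idea of banning a color from one side on each level, but we arrange the bans so that every branch is left with the same number of colors for the same levels. There is then nothing to estimate, except for a divide-and-conquer recurrence.

Theorem 1 already has a short proof in \cite{PST12}, by counting signatures. Section 2 condenses that proof, and no new idea is claimed there. The count is a relative of the Sauer--Shelah lemma and of order shattering \cite{ARS02}; see Walker \cite{Wa22} and Fish and Skinner \cite{FiS26} for versions concerning sets of leaves. As in \cite{PST12}, it gives the first half of Theorem 2.

\medskip
\noindent{\bf Proof of Theorem 2(i).} Some color class $H$ has weight at least $n/k$. Using the binomial theorem, the inequalities $4k\le k^3$ and $e^{1/4}<2^{2/5}$, and the assumption on $n$, we get
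$$\sum_{i=0}^{d-1}{n\choose i}\le(4k)^d\left(1+\frac1{4k}\right)^n
\le 2^{3d\log k}\cdot2^{2n/(5k)}<2^{n/k}\le2^{w(H)}.$$
By Theorem 1, $H$ contains a replica of $T_d$. $\Box$

\section{Proof of Theorem 1}

For a string $x$ of length at most $n$, let $S(x)$ be the family of signatures of all replicas, of any height, that consist of descendants of $x$ belonging to $H$. We allow the empty replica, so $S(x)=\{\emptyset\}$ when $|x|=n$. Write $r$ for the root.

\medskip
\noindent{\bf Lemma 3.} {\em $|S(r)|\ge2^{w(H)}$.}
\medskip

\noindent{\bf Proof.} Let $|x|<n$. The family $S(x)$ contains $S(x0)\cup S(x1)$. If $x\in H$, it also contains the further set $\sigma\cup\{|x|\}$ for each $\sigma\in S(x0)\cap S(x1)$, because two replicas with signature $\sigma$ can be joined at $x$. Hence $|S(x)|$ is always at least the average of $|S(x0)|$ and $|S(x1)|$, and it is at least twice this average if $x\in H$. Iterating from the root, we find
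$$|S(r)|\ge2^{-n}\sum_{z\in\{0,1\}^n}2^{h(z)},$$
where $h(z)$ counts the initial segments of $z$ that lie in $H$. The average of $h(z)$ is $w(H)$, so the right-hand side is at least $2^{w(H)}$ by convexity. $\Box$

\medskip
\noindent{\bf Proof of Theorem 1.} The first $d$ levels of a taller replica form a replica of $T_d$. So if $H$ has no replica of $T_d$, all members of $S(r)$ are subsets of $\{0,\ldots,n-1\}$ with fewer than $d$ elements. Now apply Lemma 3. $\Box$

\section{Pair and swap---Proof of Theorem 2(ii)}

Call a coloring {\em good} if it has no monochromatic replica of $T_2$. This means that there are no three vertices $x,y,z$ of one color such that $y$ descends from $x0$, $z$ descends from $x1$, and $|y|=|z|$.

A {\em band} is a set of consecutive levels. A band of $p$ levels falls apart into disjoint copies of $T_p$, which we call its {\em pieces}. If a vertex and one of its descendants lie in the same band, then they lie in the same piece.

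\medskip
\noindent{\bf Lemma 4.} {\em Let $1\le a\le b$. If $T_p$ has a good $a$-coloring and $T_q$ has a good $b$-coloring, then $T_{a+p+q}$ has a good $(a+b)$-coloring.}
\medskip

\noindent{\bf Proof.} From the $a+b$ colors, form $a$ disjoint pairs $\{c_i,c_i'\}$, $0\le i<a$. Cut the tree into a top band of $a$ levels, a middle band of $p$ levels, and a bottom band of $q$ levels.

In the top band, give all of level $i$ the color $c_i$. Every other vertex descends from a unique vertex $u=u_0u_1\ldots u_{a-1}$ on level $a$. Let $u$ select one color from each pair,
$$A_u=\{c_i\mid u_i=0\}\cup\{c_i'\mid u_i=1\},$$
and let $B_u$ consist of the other $b$ colors. Among the descendants of $u$, give the piece of the middle band a good coloring with the colors $A_u$, and give each piece of the bottom band a good coloring with the colors $B_u$.

Suppose that $x,y,z$ form a monochromatic replica of $T_2$ as above. If $x$ is on level $i<a$, its color is $c_i$. Among the descendants of $x0$ this color occurs only in the middle band, and among the descendants of $x1$ it occurs only in the bottom band. This contradicts $|y|=|z|$.

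Otherwise, $x,y,z$ all descend from the same vertex $u$ on level $a$. As $A_u$ and $B_u$ are disjoint, the three vertices lie in one band, and hence in one piece. But the coloring of that piece is good. $\Box$

\medskip
\noindent{\bf Lemma 5.} {\em For each $k\ge1$, there is an integer $m(k)\ge\frac12(k\log k+1)$ such that $T_{m(k)}$ has a good $k$-coloring.}
\medskip

\noindent{\bf Proof.} Take $m(1)=1$. For $k\ge2$, put $a=\lfloor k/2\rfloor$, $b=\lceil k/2\rceil$, and $m(k)=a+m(a)+m(b)$. By induction, Lemma 4 supplies the coloring. Since $t\log t$ is convex,
$$m(k)\ge\frac{k-1}2+\frac{a\log a+b\log b}2+1
\ge\frac{k+1}2+\frac k2\log\frac k2=\frac{k\log k+1}2.\quad\Box$$

\medskip

The passage from $T_2$ to $T_d$ is the stacking step of \cite{PST12}.

\medskip
\noindent{\bf Proof of Theorem 2(ii).} By Lemma 5, we have $n\le(d-1)m(k)$, so it is enough to color $T_{(d-1)m(k)}$. Cut this tree into $d-1$ bands of $m(k)$ levels, and give every piece a good coloring with the same $k$ colors. A replica of $T_d$ occupies $d$ levels, so two consecutive ones among them fall in the same band. A vertex of the replica on the first of these two levels and its two children in the replica form a replica of $T_2$ inside one piece. They do not all have the same color. $\Box$

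\section{Concluding remarks}

The pairing in Lemma 4 is the familiar device of balancing a binary word by appending its complement. Whatever turns a branch takes in the top band, it gets exactly $a$ colors for the middle band and $b$ colors for the bottom band. This is why no concentration inequality is needed.

For $k=2$, the construction colors the three levels of $T_3$, from left to right, as
$$c\ ;\qquad c,\ c'\ ;\qquad c',\ c',\ c,\ c.$$
With $4$, $8$, and $16$ colors it reaches $8$, $20$, and $48$ levels. In general, $m(k)=k+\frac12k\log k$ when $k$ is a power of $2$.

\smallskip

Theorem 2(ii) also holds in the $s$-ary setting of \cite{PST12}, where a replica must branch into all $s$ directions at each of its non-leaf vertices. Give a string over $\{0,\ldots,s-1\}$ the color of the binary string obtained by changing its nonzero digits to $1$. If there were a monochromatic $s$-ary replica with $d$ levels, then keeping only the directions $0$ and $1$ at each of its vertices, and making the same change of digits, would produce a monochromatic replica of $T_d$ in the binary tree.

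\end{document}
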